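# Random shadows of the Birkhoff polytope: an exact formula, asymptotics, and a law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of vertices of a planar projection of the Birkhoff polytope measures the complexity of the parametric assignment problem. For a uniformly random plane, Black and Criado showed that its expectation lies between $4$ and $O(n^{3/2})$. We close this gap: the number is asymptotic to $2\sqrt{2\pi}\,\Gamma(3/4)\,n^{3/4}\sqrt{\log n}$, in expectation and in probability. We also find the limit law of the number of rows that are reassigned along an edge of the projection.

## 1 Introduction

A *shadow* of a polytope is its image under a linear map to the plane. How many vertices does a random shadow have? Does this number depend much on the plane? Which edges of the polytope appear on the boundary?

These questions come from linear programming. The shadow vertex rule of Gass and Saaty [GS55] walks along the boundary of a shadow, and the paths it produces are the coherent monotone paths of Billera and Sturmfels [BS92]. Borgwardt [Bo87] estimated their average length on random polytopes. For a fixed polytope, Affentranger and Schneider [AS92] expressed the expected face numbers of a random projection through angle sums, which are rarely easy to evaluate.

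The *Birkhoff polytope* $\mathsf B_n$ is the convex hull of the $n\times n$ permutation matrices. It is the feasible region of the assignment problem and the Newton polytope of the permanent. Hrubeš and Yehudayoff [HY20] highlighted its shadows because of their connection with algebraic complexity. Black and Criado [BC24] then studied uniformly random shadows. They proved that the expected number of vertices is between $4$ and $O(n^{3/2})$, and we know of no better published bound. This leaves:

**Question 1.** How many vertices does a uniformly random shadow of $\mathsf B_n$ have?

Let $G,G'$ be independent $n\times n$ *standard Gaussian matrices*, meaning that their entries are independent $\mathcal N(0,1)$ variables. Put
$$\mathsf Q_n=\{(\langle G,X\rangle,\langle G',X\rangle)\;;\;X\in\mathsf B_n\}.$$
Up to an invertible linear map, this is the orthogonal projection of $\mathsf B_n$ to a uniformly random plane. We call the edges of $\mathsf Q_n$ its *sides*. Let $s_n$ be their number, and let $s_n(I)$ count those whose outer normal lies in an arc $I$ of the unit circle. Our first result answers Question 1.

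**Theorem A.** *Let $c=2\sqrt{2\pi}\,\Gamma(3/4)\approx 6.14$. For every fixed arc $I$ of length $|I|>0$,*
$$\frac{s_n(I)}{n^{3/4}\sqrt{\log n}}\longrightarrow c\,\frac{|I|}{2\pi}\qquad\text{in }L^1 .$$
*In particular, $s_n\sim c\,n^{3/4}\sqrt{\log n}$ in expectation and in probability.*

Hence a random coherent monotone path on $\mathsf B_n$ has about half this many edges. The shadow path between the optima of two independent Gaussian objectives has about a quarter.

The two ends of a side $e$ come from permutations that differ by one cycle. Let $L(e)$ be the length of this cycle, and let $\ell(e)$ be the Euclidean length of $e$. Our second result describes a typical side.

**Theorem B.** *Let $\Lambda$ be Gamma distributed with shape $3/4$ and scale $1$. Let $R$ be the norm of an independent standard Gaussian vector in $\mathbb R^2$. For every bounded continuous $g:[0,\infty)^2\to\mathbb R$,*
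$$\frac1{\mathbb E s_n}\,\mathbb E\sum_{\text{sides }e} g\Big(\frac{L(e)}{\sqrt n},\frac{\ell(e)}{\sqrt{2L(e)}}\Big)\longrightarrow \mathbb E\,g(\sqrt\Lambda,R).$$

Both results rest on an identity that holds for every $n$. It involves random edge weights $K_{jk}$ and a random spanning tree $T$ on the columns, both defined in Section 3.1. We write $d_T$ for the distance in $T$.

**Theorem C.** *For $n\ge3$ and $2\le L\le n$, the expected number of sides with cycle length $L$ is*
$$\frac{2\sqrt\pi\,n}{\sqrt L}\;\mathbb E\sum_{j\ne k}K_{jk}\,\mathbf 1\big(d_T(j,k)=L-1\big).$$

Several ingredients have precedents.

- The tree $T$, formed by the optimal matchings of an almost square matrix, is studied by Caracciolo, Sicuro and Sportiello [CSS26] and used by D'Ambrosio [DA26].
- Mordant [Mo26] computes an exact density for the dual variables of a random assignment, and uses the matrix-tree theorem, in his central limit theorem for the optimal cost. Proposition 3.2 is a Gaussian relative of that computation.
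- Houdayer and Martin [HM98] observed the scale $\sqrt n$ for the lowest excitations of random matchings.
- Rayleigh limits for distances in random spanning trees are classical; see [CP00, PR04].

Our results concern typical shadows. They do not bound the largest possible shadow of $\mathsf B_n$.

## 2 Preliminaries

### On shadows of the Birkhoff polytope

Let $n\geq3$. Two permutation matrices $P_\sigma,P_\tau$ span an edge of $\mathsf B_n$ if and only if $\sigma^{-1}\tau$ is a single cycle [BR74]. If this cycle has length $L$, then $a=P_\sigma-P_\tau$ satisfies $|a|^2=2L$. Almost surely, no three vertices of $\mathsf B_n$ have collinear images, so each side is the image of exactly one edge.

The *external angle* $\gamma(e)$ of an edge $e$ is the probability that both its ends maximize $\langle H,\cdot\rangle$, where $H$ is standard Gaussian in $a^\perp$.

We write $\mathbf e_\theta=(\cos\theta,\sin\theta)$ and $H_\theta=G\cos\theta+G'\sin\theta$. For fixed $\theta$, let $X_\theta$ be the almost surely unique permutation matrix maximizing $\langle H_\theta,\cdot\rangle$. The law of $\mathsf Q_n$, with its labelling by permutations, is invariant under rotations.

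The next lemma combines the planar case of [AS92] with an independence property noted in [BC24].

**Lemma 2.1.** *For every bounded or non-negative measurable $g$,*
$$\mathbb E\sum_{\text{sides }e}g\Big(L(e),\frac{\ell(e)}{\sqrt{2L(e)}}\Big)=2\sum_{\text{edges }e\text{ of }\mathsf B_n}\gamma(e)\,\mathbb E\,g(L(e),R).$$

*Proof.* Fix an edge. The vector $\zeta=(\langle G,a\rangle,\langle G',a\rangle)$ is $\sqrt{2L}$ times a standard Gaussian vector. It is independent of the components of $G$ and $G'$ in $a^\perp$.

There are two angles $\theta$ with $\mathbf e_\theta\perp\zeta$. For each of them, conditionally on $\zeta$, the matrix $H_\theta$ is standard Gaussian in $a^\perp$. The edge gives a side with normal $\mathbf e_\theta$ exactly when both its ends maximize $\langle H_\theta,\cdot\rangle$. That side has length $|\zeta|$. ∎

### On weighted spanning trees

Let $K$ be a symmetric $n\times n$ matrix with positive entries and row sums $w_j$. Its *Laplacian* is $\mathcal L=\operatorname{diag}(w)-K$, which does not depend on the diagonal of $K$. The weight of a forest on $[n]$ is the product of $K_{jk}$ over its edges.

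The matrix-tree theorem [Ch82] states that, for $\emptyset\neq S\subseteq[n]$, the principal minor $\det\mathcal L_{S^c}$ is the total weight of the spanning forests with exactly one vertex of $S$ in each component.

### On maximal correlation

The *maximal correlation* of two random variables $V,V'$ is the supremum of the correlations between square-integrable functions of $V$ and of $V'$. We use two classical facts.

1. **Tensorization** [Wi75]. If the pairs $(V_i,V_i')$ are i.i.d., then the vectors $(V_i)_i$ and $(V_i')_i$ have the same maximal correlation as $V_1$ and $V_1'$.
2. **Hypercontractivity** [Ne73]. Let $Z,Z'$ be jointly Gaussian standard vectors whose cross-covariance matrix has operator norm $\rho$. Then $\mathbb E|g(Z)g'(Z')|\le\|g(Z)\|_{1+\rho}\|g'(Z')\|_{1+\rho}$ for all functions $g,g'$.

### On asymptotic notation

Throughout, $t=\sqrt{2\log n}$, and limits are taken as $n\to\infty$. The standard normal density and distribution function are $\varphi$ and $\Phi$. The function $h=\varphi/\Phi$ is decreasing and satisfies
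$$h(z)\le1+|z|,\qquad(\log h)'(z)=-z-h(z)\le-z.\tag{1}$$

## 3 An exact formula

### 3.1 The probabilistic model

Give the columns *prices* $v\in\mathbb R^n$. A standard Gaussian row $\xi$ then *chooses* the column $J$ maximizing $\xi_j-v_j$. The value of this maximum has distribution function
$$F(u)=\prod_l\Phi(u+v_l).$$
Define
$$p_j=\int F(u)\,h(u+v_j)\,du,\qquad K_{jk}=\int F(u)\,h(u+v_j)\,h(u+v_k)\,du .$$
Then $p_j=\mathbb P(J=j)$. The matrix $K$ has positive entries, and it is positive semidefinite because it is a Gram matrix. For $j\ne k$,
$$K_{jk}=\int\varphi(u+v_j)\,\varphi(u+v_k)\prod_{l\ne j,k}\Phi(u+v_l)\,du.\tag{2}$$
This is the density of $\xi_j-\xi_k$ at $v_j-v_k$, multiplied by the conditional probability that the tied columns $j,k$ beat all the others.

Adding a constant to all prices changes neither $p$ nor $K$. When integrating over $v$, we normalize $v_n=0$.

**Lemma 3.1.** *The map $v\mapsto p$ is a diffeomorphism from $\{v_n=0\}$ onto the open probability simplex. In the first $n-1$ coordinates, its Jacobian determinant has absolute value $\sum_T\prod_{jk\in T}K_{jk}$, where $T$ runs over the spanning trees on $[n]$.*

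*Proof.* For $j\neq k$ we have $\partial p_j/\partial v_k=K_{jk}$. By translation invariance, $-\partial p/\partial v$ is therefore the Laplacian of $K$. The matrix-tree theorem gives the determinant.

Bijectivity is the usual inversion of choice probabilities [HM93]. The function $\psi(v)=\mathbb E\max_l(\xi_l-v_l)$ has gradient $-p$, so it is strictly convex on $\{v_n=0\}$. For $p^\circ$ in the open simplex,
$$\psi(v)+\langle p^\circ,v\rangle\ge\sum_lp^\circ_l\,(v_l-\min v).$$
The left side thus tends to infinity on $\{v_n=0\}$, and it has exactly one critical point. ∎

We now apply this to the first $n-1$ rows of a standard Gaussian matrix $H$. Let $M_j$ be the maximum-weight matching of these rows to the columns other than $j$.

**Proposition 3.2.** *Almost surely, there are unique prices $v$ with $v_n=0$ and a unique spanning tree $T$ on the columns, with edges labelled by the rows $1,\dots,n-1$, such that:*

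*(a) for each row $i<n$, the maximum of $H_{ik}-v_k$ is attained exactly at the two ends of edge $i$.*

*Moreover:*

*(b) $M_j$ sends each row to the end of its edge that is farther from $j$, and its weight is $-v_j$ plus a quantity independent of $j$;*

*(c) the vector $p(v)$ is uniform on the simplex, and given $v$, the tree $T$ has probability proportional to $\prod_{jk\in T}K_{jk}$.*

*Proof.* For an edge-labelled tree $T$, let $E_T$ be the event that (a) holds for some $v$. On $E_T$, the prices are determined by the equations $v_j-v_k=H_{ij}-H_{ik}$ along the edges. These equations form a linear change of variables of determinant $\pm1$. By (2) and the independence of the rows,
$$\mathbb P(E_T,\ v\in dv)=\prod_{jk\in T}K_{jk}\,dv.\tag{3}$$

On $E_T$, put $u_i=\max_k(H_{ik}-v_k)$. Every matching that avoids column $j$ has weight at most $\sum_iu_i+\sum_kv_k-v_j$. Equality holds exactly when each row goes to an end of its edge. Only one matching does this, namely the one described in (b). This proves (b) on $E_T$.

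In particular, the matchings $M_j$ determine the labelled tree, so the events $E_T$ are disjoint. Each tree has $(n-1)!$ labellings, and the simplex has volume $1/(n-1)!$. By (3) and Lemma 3.1, the events $E_T$ have total probability $1$, and (c) holds. ∎

From now on, $K$ and $T$ are the random objects given by Proposition 3.2. By (b), the optimal permutation for the whole matrix $H$ is found as follows: row $n$ chooses a column $J$ at prices $v$, and the other rows use $M_J$.

### 3.2 Counting sides by cycle length

*Proof of Theorem C.* Consider an edge $e=[P_\sigma,P_\tau]$ whose cycle has length $L$ and contains row $n$. Put $j=\sigma(n)$ and $k=\tau(n)$. Let $\sigma',\tau'$ be the restrictions of $\sigma,\tau$ to the other rows.

The variable $S=\langle H,P_\sigma-P_\tau\rangle$ has density $(4\pi L)^{-1/2}$ at $0$. By definition, $\gamma(e)$ is the probability that $\sigma$ and $\tau$ are both optimal, given $S=0$.

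Both are optimal exactly when $M_j=\sigma'$, $M_k=\tau'$, and the columns $j,k$ tie for the maximum of $H_{nl}-v_l$. Also, $S$ is $H_{nj}-H_{nk}$ plus a function of the first $n-1$ rows. Integrating over row $n$ first and using (2), we obtain
$$\gamma(e)=\sqrt{4\pi L}\;\mathbb E\big[K_{jk}\,\mathbf 1(M_j=\sigma',\ M_k=\tau')\big].$$

By Proposition 3.2(b), the matchings $M_j$ and $M_k$ differ exactly along the path from $j$ to $k$ in $T$. Once completed by row $n$, they differ by a single cycle of length $d_T(j,k)+1$. Summing $\gamma(e)$ over the edges whose cycle has length $L$ and contains row $n$ therefore gives
$$\sqrt{4\pi L}\;\mathbb E\sum_{j<k}K_{jk}\,\mathbf 1\big(d_T(j,k)=L-1\big).$$
By symmetry between the rows, the sum over all edges with cycle length $L$ is $n/L$ times this. Lemma 2.1 completes the proof. ∎

## 4 Expectation

We first show that $K$ is close to a matrix of rank one. We then deduce the law of the distances in $T$.

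### 4.1 The edge weights

Call $v$ *balanced* if $n^{-4}\le p_j\le4(\log n)/n$ for all $j$. Call it *typical* if, in addition, $|n\sum_jp_j^2-2|\le1/\log n$.

For a uniform point of the simplex, $\mathbb P(p_j>y)=(1-y)^{n-1}$. Such a point can also be written as $p_j=E_j/\sum_lE_l$ with independent standard exponential variables $E_l$. A union bound, and Chebyshev's inequality for $\sum E_l$ and $\sum E_l^2$, give
$$\mathbb P(v\text{ not balanced})=O(n^{-2}),\qquad\mathbb P(v\text{ not typical})=O\big((\log n)^2/n\big).\tag{4}$$

**Lemma 4.1.** *For every $v$, we have $\sum_{j\ne k}K_{jk}\le t$. For large $n$, the following hold uniformly over balanced $v$ normalized by $\min v=0$:*

*(a) $F(t-2)\le\exp(-e^{t-2})$;*

*(b) $\sum_{j\neq k}K_{jk}=t-O(1)$;*

*(c) $K_{jk}/\sum_lK_{jl}=p_k+O\big(t^{-1/2}(p_k+1/n)\big)$ for all $j,k$.*

*Proof.* Integration by parts in (2) gives
$$\sum_{k\ne j}K_{jk}=\int(u+v_j)\,\varphi(u+v_j)\prod_{l\ne j}\Phi(u+v_l)\,du .$$
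Hence $\sum_{j\ne k}K_{jk}=\mathbb E\,\xi_J\le\mathbb E\max_l\xi_l\le t$. For the rest of the proof, let $v$ be balanced with $v_1=\min v=0$.

(a) For every $u$ we have $p_1\ge(1-\Phi(u))F(u)$. Since $1-\Phi(t-1)\ge\varphi(t-1)/t$, it follows that $F(t-1)=O(t^3e^{-t})$. So $-\log F(t-1)\ge1$ for large $n$.

Now use $-\log\Phi(z)=\int_z^\infty h$. For $z\ge t-1$, (1) gives
$$-\log\Phi(z-1)\ge e^{t-2}\,\big(-\log\Phi(z)\big).$$
Summing over $z=t-1+v_l$ proves (a).

(b) We have $\xi_J\ge\max_l(\xi_l-v_l)\ge\xi_1$. By (a) and the Cauchy–Schwarz inequality, $\mathbb E\,\xi_J\ge t-2-o(1)$.

(c) Let $\nu_0$ be the probability measure with density proportional to $F(u)h(u)$. For $j\in[n]$, let $\nu_j$ have density proportional to $F(u)h(u)h(u+v_j)$. With $r_k(u)=h(u+v_k)/h(u)\in(0,1]$, we have
$$\frac{p_k}{p_1}=\int r_k\,d\nu_0,\qquad\frac{K_{jk}}{K_{j1}}=\int r_k\,d\nu_j .$$
We claim that each of these measures gives mass $O(e^{-t})$ to the complement of $[t-2,t+1]$.

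*Upper tail.* On $[t,\infty)$ we have $F\ge1-n(1-\Phi(t))\ge1/2$. By (1), moving from $u\ge t$ to $u+1$ multiplies each density by at most $2e^{-t}$. So the mass above $t+1$ is at most $2e^{-t}$.

*Lower tail.* For $u\le t-2$, we have $F(u)h(u)\le2F(t-2)\varphi(u)$ and $h(u+v_j)\le1+|u|$. The unnormalized mass below $t-2$ is thus at most $4F(t-2)$.

On the other hand, $n^{-4}\le p_j\le\mathbb P(\xi_j-\xi_1\ge v_j)\le e^{-v_j^2/4}$ gives $v_j\le3t$. The unnormalized mass of $[t,t+1]$ is therefore at least $\frac12\varphi(t+1)\varphi(4t+1)\ge n^{-20}$. Together with (a), this proves the claim.

Now let $u\in[t-2,t+1]$ and write
$$r_k(u)=e^{-uv_k-v_k^2/2}\,\frac{\Phi(u)}{\Phi(u+v_k)} .$$
If $v_k\le t^{-1/2}$, this equals $(1+O(t^{-1/2}))e^{-tv_k}$. Otherwise, both $r_k(u)$ and $e^{-tv_k}$ are $O(e^{-\sqrt t})$. Consequently, both $p_k/p_1$ and $K_{jk}/K_{j1}$ have the form
$$\big(1+O(t^{-1/2})\big)e^{-tv_k}+O(e^{-\sqrt t}).$$
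Since $p_1\le2t^2/n$, we get
$$p_1K_{jk}/K_{j1}=p_k+O\big(t^{-1/2}(p_k+1/n)\big).$$
The sum of this expression over $k$ is $1+O(t^{-1/2})$. Dividing by that sum proves (c). ∎

### 4.2 Distances in the tree

Fix a typical $v$. Put $w_j=\sum_kK_{jk}$ and $W=\sum_jw_j$, and define
$$q_L=\frac1W\sum_{j\ne k}K_{jk}\,\mathbb P\big(d_T(j,k)=L-1\mid v\big).$$
Note that $\sum_Lq_L\le1$.

**Proposition 4.2.** *Uniformly over typical $v$, we have $W\sim t$, and:*

*(a) $q_L=O\big((L+\log n)/n\big)$ for all $2\le L\le n$;*

*(b) for every fixed $B$, $\ q_L\ge\frac{2L}n\big(e^{-L^2/n}-o(1)\big)$ uniformly for $2\le L\le B\sqrt n$.*

*Proof.* The Markov chain $P(j,k)=K_{jk}/w_j$ has stationary law $\mu_j=w_j/W$. By Lemma 4.1(c), there is $\eta=O(t^{-1/2})$ with $|P(j,k)-p_k|\le\eta(p_k+1/n)$. By stationarity, $\mu_k$ satisfies the same estimate.

Put $m_k=p_k+\eta(p_k+1/n)$. Then
$$P(j,k)\le m_k,\qquad \mu_k\le m_k,\qquad\sum_km_k=1+2\eta,\qquad\max_km_k=O\Big(\frac{\log n}n\Big).$$
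Each of $\sum\mu_k^2$, $\sum\mu_km_k$ and $\sum m_k^2$ equals $(2+o(1))/n$.

The diagonal of $K$ carries the fraction $\sum_j\mu_jP(j,j)=o(1)$ of $W$. So $W\sim t$ by Lemma 4.1(b).

**The principal minors.** Let $\widetilde K_{jk}=K_{jk}/\sqrt{w_jw_k}$ and $y=(\sqrt{\mu_j})_j$. The matrix $\widetilde K$ is positive semidefinite and fixes the unit vector $y$. Hence $D=\widetilde K-yy^\top$ is positive semidefinite, $Dy=0$, and $\operatorname{tr}D=\operatorname{tr}P-1\le2\eta$.

Put $A=I-D$, so that $I-\widetilde K=A-yy^\top$. For $S\neq\emptyset$,
$$\det(I-\widetilde K)_{S^c}=\det A_{S^c}\cdot\big(1-y_{S^c}^\top A_{S^c}^{-1}y_{S^c}\big).$$
The first factor lies in $[1-2\eta,1]$. Since $Ay=y$, the second factor is the minimum of $(y-z)^\top A(y-z)$ over the vectors $z$ that vanish on $S$. As $(1-2\eta)I\preceq A\preceq I$, this minimum lies between $(1-2\eta)\mu(S)$ and $\mu(S)$. Therefore, uniformly in $S$,
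$$\det\mathcal L_{S^c}=(1+O(\eta))\,\mu(S)\prod_{j\notin S}w_j.\tag{5}$$

**From trees to walks.** Taking $|S|=1$ in (5), the total weight of all spanning trees is $(1+O(\eta))\prod_jw_j/W$.

Let $j_1,\dots,j_L$ be a path with vertex set $S$. The spanning trees containing it have total weight $K_{j_1j_2}\cdots K_{j_{L-1}j_L}\det\mathcal L_{S^c}$. It follows that
$$q_L=(1+O(\eta))\sum_{j_1,\dots,j_L\text{ distinct}}(\mu_{j_1}+\dots+\mu_{j_L})\,P(j_1,j_2)\cdots P(j_L,j_1).$$
Let $(J_i)$ be the stationary chain, and let $\mathcal D$ be the event that $J_1,\dots,J_L$ are distinct. By cyclic symmetry,
$$q_L=(1+O(\eta))\,L\;\mathbb E\big[\mathbf 1_{\mathcal D}\,P(J_L,J_1)\big].\tag{6}$$
Without the indicator, the expectation equals
$$\sum_j\mu_jP^L(j,j)=\sum_j\mu_j^2+\sum_j\mu_j(D^L)_{jj}.\tag{7}$$
The last sum lies between $0$ and $(2\eta)^L\max_j\mu_j$. This proves (a).

**The lower bound.** The variable $m_{J_1}-P(J_L,J_1)$ is non-negative, and by (7) its mean is $o(1/n)$. Hence
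$$\mathbb E\big[\mathbf 1_{\mathcal D}P(J_L,J_1)\big]\ge\frac{2+o(1)}n\,\min_j\mathbb P(\mathcal D\mid J_1=j)-o(1/n).\tag{8}$$

To bound this probability, define a self-avoiding walk. Start at $J'_1=j$, and draw $J'_{l+1}$ from $P(J'_l,\cdot)$ conditioned to avoid $J'_1,\dots,J'_l$. The mass excluded at step $l<L$ is
$$b_l=\sum_{i\le l}P(J'_l,J'_i)\le\sum_{i\le l}m_{J'_i}\le\beta,\qquad\text{where }\beta=L\max_km_k=o(1).$$
For $i\ge2$ we have $\mathbb E\,m_{J'_i}\le\sum_km_k^2/(1-\beta)$. Thus $\sum_{l<L}\mathbb E\,b_l\le L^2/n+o(1)$. By Jensen's inequality,
$$\mathbb P(\mathcal D\mid J_1=j)=\mathbb E\prod_{l<L}(1-b_l)\ge\exp\Big(-\frac{\sum_{l<L}\mathbb E\,b_l}{1-\beta}\Big)\ge e^{-L^2/n}-o(1).$$
With (6) and (8), this proves (b). ∎

### 4.3 The number and shape of the sides

**Corollary 4.3.** *We have $\mathbb E s_n\sim2\sqrt\pi\,\Gamma(3/4)\,t\,n^{3/4}=c\,n^{3/4}\sqrt{\log n}$, and Theorem B holds.*

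*Proof.* Take any sequence of typical prices. The measure with mass $q_L$ at $L/\sqrt n$ has total mass at most $1$. The function $2re^{-r^2}$ has integral $1$ on $(0,\infty)$. So Proposition 4.2(b) forces the measure to converge weakly to $2re^{-r^2}\,dr$.

The convergence persists after multiplying by $r^{-1/2}$. Indeed, Proposition 4.2(a) gives
$$\sum_{L\le\delta\sqrt n}q_L\,(L/\sqrt n)^{-1/2}=O(\delta^{3/2})+o(1).$$

By (4) and the first assertion of Lemma 4.1, non-typical prices contribute only $O(t(\log n)^2)$ to the sum over $L$ in Theorem C. Lemma 2.1 and Theorem C therefore give, for bounded continuous $g$,
$$\frac1{t\,n^{3/4}}\,\mathbb E\sum_eg\Big(\frac{L(e)}{\sqrt n},\frac{\ell(e)}{\sqrt{2L(e)}}\Big)\longrightarrow2\sqrt\pi\int_0^\infty2\sqrt r\,e^{-r^2}\,\mathbb E\,g(r,R)\,dr.$$
The substitution $u=r^2$ turns $2\sqrt r\,e^{-r^2}dr$ into $u^{-1/4}e^{-u}du$, which has total mass $\Gamma(3/4)$. ∎

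## 5 Law of large numbers

We observe the shadow through short arcs of normals. We show that such an arc rarely contains two sides, and that distant arcs are almost independent.

### 5.1 Sides do not cluster

**Lemma 5.1.** *For large $n$ and $0<x\le1$,*
$$\mathbb E\sum_{e\ne e'}\ell(e)\,\ell(e')\le3\,x^2n^2t^2,$$
*where the sum runs over ordered pairs of distinct sides with normal angles in $(0,x)$.*

*Proof.* Let $f(\theta)=\langle H_\theta,X_\theta\rangle$ be the support function of $\mathsf Q_n$. It is a stationary process, and it is Lipschitz with a square-integrable constant. Its derivative $f'(\theta)=\langle H_{\theta+\pi/2},X_\theta\rangle$ is almost surely continuous at each fixed $\theta$. So $C(x)=\mathbb Ef(0)f(x)$ is twice continuously differentiable, with
$$\mathbb Ef(0)f'(x)=-\mathbb Ef'(0)f(x)=C'(x),\qquad\mathbb Ef'(0)f'(x)=-C''(x).$$

We have $H_0=H_x\cos x-H_{x+\pi/2}\sin x$, and $X_x$ depends only on $H_x$. Gaussian integration by parts in $H_{x+\pi/2}$ gives the standard overlap identity (compare [Ch14])
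$$C'(x)=-Q(x)\sin x,\qquad Q(x)=\mathbb E\langle X_0,X_x\rangle\in[0,n].$$

Put $\lambda=\frac1{2\pi}\mathbb E\sum_eL(e)$, where the sum runs over all sides. Crossing a side $e$ changes $L(e)$ rows. By rotation invariance, $Q$ is therefore $\lambda$-Lipschitz. Also $Q(0)=n$.

The vertex of $\mathsf Q_n$ in direction $\theta$ is $z_\theta=f(\theta)\mathbf e_\theta+f'(\theta)\mathbf e_{\theta+\pi/2}$. Hence $\mathbb E|z_\theta|^2=C(0)+n$, and
$$\begin{aligned}\mathbb E\langle z_0,z_x\rangle&=(C-C'')\cos x-2C'\sin x\\&=C\cos x+Q\,(1+\sin^2x)+Q'\sin x\cos x\\&\ge C(x)\cos x+n-2\lambda x .\end{aligned}$$
Since $0\le C(0)-C(x)\le n(1-\cos x)$, we obtain
$$\mathbb E|z_x-z_0|^2\le x^2\,(C(0)+n)+4\lambda x.\tag{9}$$

On the other hand, $z_x-z_0$ is the vector sum of the sides with normal angles in $(0,x)$. So, summing over these sides,
$$|z_x-z_0|^2\ge\sum_e\ell(e)^2+\cos x\sum_{e\ne e'}\ell(e)\ell(e').$$
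By Lemma 2.1 and $\mathbb ER^2=2$, the first sum has mean exactly $4\lambda x$. It cancels the last term of (9).

Finally, $0\le\mathbb Ef(0)\le nt$, and $\operatorname{Var}f(0)\le n$ by the Gaussian Poincaré inequality. Thus $C(0)\le n^2t^2+n$. As $\cos x>1/2$, the lemma follows. ∎

### 5.2 Distant arcs

**Lemma 5.2.** *With probability $1-O(1/n)$, the optimal permutation for a standard Gaussian matrix uses only entries larger than $t-2$.*

*Proof.* Row $n$ chooses its column $J$ at prices $v$ that are independent of that row. Normalize $\min v=0$. Then $H_{nJ}\ge\max_l(H_{nl}-v_l)$. By (4) and Lemma 4.1(a), $\mathbb P(H_{nJ}\le t-2)=O(n^{-2})$. Symmetry and a union bound over the rows finish the proof. ∎

Fix $a>0$ and put $x=a/(t\,n^{3/4})$. Let $A_\theta$ be the event that some side has its normal angle in $(\theta,\theta+x)$. Up to a null set, this is the event $X_\theta\ne X_{\theta+x}$.

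Let $N$ count the sides with normal angle in $(0,x)$. For $0<\delta<1$, let $N_\delta$ count those that have length at least $\delta n^{1/4}$ and normal angle below $(1-\delta)x$. Corollary 4.3 and rotation invariance give
$$\mathbb EN\to\frac{\Gamma(3/4)}{\sqrt\pi}\,a,\qquad\limsup_n\frac{\mathbb E(N-N_\delta)}{\mathbb EN}\le\omega(\delta).\tag{10}$$
Here $\omega(\delta)$ does not depend on $a$, and it tends to $0$ with $\delta$.

**Proposition 5.3.** *For fixed $a>0$ and $\theta\notin\pi\mathbb Z$, we have $\operatorname{Cov}(\mathbf 1_{A_0},\mathbf 1_{A_\theta})\to0$.*

*Proof.* We modify the two events twice, and then apply the facts on maximal correlation.

**Adding noise.** Fix $0<\varepsilon<1$. Let $\Xi_0,\Xi_\theta$ be new independent standard Gaussian matrices. For $\alpha\in\{0,\theta\}$, put
$$Y_\alpha=\sqrt{1-\varepsilon^2}\,H_{\alpha+\pi/2}+\varepsilon\,\Xi_\alpha .$$
Let $A'_\alpha$ be the event that $H_\alpha$ and $H_\alpha\cos x+Y_\alpha\sin x$ have different optimal permutations. The pairs $(H_\alpha,Y_\alpha)$ and $(H_\alpha,H_{\alpha+\pi/2})$ have the same law, so $\mathbb P(A'_\alpha)=\mathbb P(A_\alpha)$. We claim that
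$$\lim_{\varepsilon\to0}\ \limsup_n\ \mathbb P(A_\alpha\,\triangle\,A'_\alpha)=0.\tag{11}$$
By symmetry and the equality of the probabilities, it suffices to bound $\mathbb P(A_0\setminus A'_0)$.

Put $U=X_x-X_0$, and write $\theta_e$ for the normal angle of a side $e$. If $N_\delta\ge1$, then
$$\langle H_x,U\rangle=\sum_{e:\ 0<\theta_e<x}\ell(e)\sin(x-\theta_e)\ge\delta^2n^{1/4}\sin x .$$
Replacing $H_x$ by $H_0\cos x+Y_0\sin x$ changes this inner product by at most
$$\varepsilon\,\big(|\langle H_{\pi/2},U\rangle|+|\langle\Xi_0,U\rangle|\big)\sin x.\tag{12}$$

We have $|\langle H_{\pi/2},U\rangle|\le\sum\ell(e)$ and $|U|^2\le2\sum L(e)$, with sums over the same $N$ sides. By (10) and Theorem B, the variables $n^{-1/4}\sum\ell(e)$ and $n^{-1/2}\sum L(e)$ are tight. Moreover, $\Xi_0$ is independent of $U$. So the bracket in (12), divided by $n^{1/4}$, is tight, and it does not depend on $\varepsilon$.

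If $N_\delta\ge1$ and (12) is smaller than $\delta^2n^{1/4}\sin x$, then $X_x$ still beats $X_0$ after the replacement, so $A'_0$ holds. Also, $\mathbb P(A_0,\ N_\delta=0)\le\mathbb E(N-N_\delta)$. Letting first $\varepsilon\to0$ and then $\delta\to0$ proves (11).

**Discarding the small entries.** The matrices $H_\alpha$ and $H_\alpha\cos x+Y_\alpha\sin x$ are both standard Gaussian. With probability $1-o(1)$, they differ by less than $1$ in every entry. By Lemma 5.2, with probability $1-o(1)$ both optimal permutations use only positions where $H_\alpha>t-3$.

Define $A''_\alpha$ in the same way as $A'_\alpha$, but optimize only over the permutations supported on these positions. If there is no such permutation, let $A''_\alpha$ fail. Then $\mathbb P(A'_\alpha\triangle A''_\alpha)\to0$. Furthermore, $A''_\alpha$ is determined by the variables
$$V_\alpha(i,j)=\big((H_\alpha)_{ij},(Y_\alpha)_{ij}\big)\,\mathbf 1\big((H_\alpha)_{ij}>t-3\big).$$

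**Decorrelation.** The pairs $(V_0(i,j),V_\theta(i,j))$ are i.i.d. over the positions $(i,j)$. By tensorization, it is enough to bound the maximal correlation at one position.

There, the entries of $H_0,Y_0,H_\theta,Y_\theta$ are linearly independent Gaussian variables, because $\varepsilon>0$ and $\theta\notin\pi\mathbb Z$. So the cross-covariance of the two pairs has norm $\rho<1$, which depends only on $\varepsilon$ and $\theta$.

Let $g_0$ and $g_\theta$ be square-integrable functions of $V_0(i,j)$ and $V_\theta(i,j)$. Subtracting constants, we may assume that each vanishes when its argument is $0$. Each is then supported on an event of probability $q=1-\Phi(t-3)\to0$. Hölder's inequality gives
$$\|g_\alpha\|_{1+\rho}\le q^{\frac1{1+\rho}-\frac12}\|g_\alpha\|_2,\qquad|\mathbb Eg_\alpha|\le\sqrt q\,\|g_\alpha\|_2 .$$
In particular, $\operatorname{Var}g_\alpha\ge(1-q)\|g_\alpha\|_2^2$. By hypercontractivity, the maximal correlation is at most
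$$\frac{q^{(1-\rho)/(1+\rho)}+q}{1-q}\longrightarrow0 .$$
Thus $\operatorname{Cov}(\mathbf 1_{A''_0},\mathbf 1_{A''_\theta})\to0$ for each fixed $\varepsilon$. Together with (11), this proves the proposition. ∎

### 5.3 Concentration

*Proof of Theorem A.* By rotation invariance, $\mathbb Es_n(I)=\frac{|I|}{2\pi}\mathbb Es_n$. In view of Corollary 4.3, it remains to show that $s_n(I)/\mathbb Es_n(I)\to1$ in $L^1$.

Fix $a>0$. A given normal angle lies in $(\theta,\theta+x)$ for a set of $\theta$ of measure $x$. Therefore
$$x\,s_n(I)\ge\int_I\mathbf 1_{A_\theta}\,d\theta-x .$$
By Proposition 5.3, stationarity and dominated convergence, the variance of the integral tends to $0$. Its mean is $|I|\,\mathbb P(A_0)$. Since $x\,\mathbb Es_n(I)=|I|\,\mathbb EN$ has a positive limit, we get
$$\frac{s_n(I)}{\mathbb Es_n(I)}\ge\frac{\mathbb P(A_0)}{\mathbb EN}-o_{\mathbb P}(1),\tag{13}$$
where $o_{\mathbb P}(1)$ tends to $0$ in probability.

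Lemma 5.1 gives $\mathbb E\,N_\delta(N_\delta-1)\le3a^2/\delta^2$. We also have $\mathbf 1_{A_0}\ge N_\delta-N_\delta(N_\delta-1)$. So (10) yields
$$\liminf_n\frac{\mathbb P(A_0)}{\mathbb EN}\ge1-\omega(\delta)-\frac{5a}{\delta^2}.$$
Take $\delta=a^{1/3}$ and let $a\to0$. Then (13) shows that $(1-s_n(I)/\mathbb Es_n(I))_+$ tends to $0$ in probability. It is bounded by $1$, so it also tends to $0$ in $L^1$. Finally,
$$\mathbb E\Big|\frac{s_n(I)}{\mathbb Es_n(I)}-1\Big|=2\,\mathbb E\Big(1-\frac{s_n(I)}{\mathbb Es_n(I)}\Big)_+\longrightarrow0.\qquad∎$$

### Some open problems

**Problem 5.4.** Find the order of $\operatorname{Var}s_n$, and decide whether $s_n$ is asymptotically normal.

**Problem 5.5.** Fix $k\ge3$. Does a random $k$-dimensional projection of $\mathsf B_n$ have $\Theta\big((n^{3/4}\sqrt{\log n})^{k-1}\big)$ facets on average?

**Problem 5.6.** Does the exponent $3/4$ also govern random shadows of the perfect matching polytope of the complete graph?
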